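\documentclass[pra,twocolumn,amsmath,a4paper]{revtex4}
\usepackage{amssymb,amsthm,bbm,hyperref}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Entanglement detection via measurements of bounded overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For separable states, the sum $I_m$ of the mutual predictabilities in $m$ mutually unbiased bases of $\mathbb{C}^d$ is at most $1+(m-1)/d$. We remove the assumptions of unbiasedness and known dimension from this criterion. If each party uses $m$ arbitrary measurements with pairwise overlap at most $c$, then separable states obey $I_m\leq\max\{1+(m-1)c^2,\,mc\}$, where for $m=3$ we require $c^2\leq1/5$. Both branches of this bound are attained. We also derive a dimension-independent bound on the Schmidt number, and we apply both results to binned position and momentum measurements.
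\end{abstract}

\maketitle

\section{Introduction}
Entangled systems can be strongly correlated in several incompatible observables. For separable systems the uncertainty principle limits such correlations. This difference underlies many entanglement tests that avoid state tomography (for reviews see Refs.~\cite{Guhne,Friis}).

A particularly simple test is due to Spengler, Huber, Brierley, Adaktylos and Hiesmayr \cite{Spengler}. Each of two parties measures $m$ mutually unbiased bases (MUBs) of $\mathbb{C}^d$, and the probabilities of equal outcomes in the $m$ settings are added. Using an uncertainty relation for MUBs \cite{Larsen,Wu}, these authors showed that for separable states the sum satisfies
\begin{align}\label{old}
I_m\leq1+\frac{m-1}{d}\ .
\end{align}
The test has since been extended to other symmetric measurements \cite{Chen} and applied to bound entanglement \cite{Bae}. Correlations in MUBs also certify the dimensionality of entanglement \cite{Bavaresco}: states of Schmidt number at most $r$ satisfy $I_m\leq1+(m-1)r/d$ \cite{MHT}.

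Real measurements are never exactly unbiased, and small deviations can produce false positives \cite{MYHT,Moreno}. Li, Huber and Friis \cite{LHF} therefore extended the test to arbitrary bases by estimating the spectrum of the witness operator, and Ref.~\cite{Practical} obtains bounds from a direct eigenvalue calculation. These criteria assume a known finite dimension. As we shall see, the spectral method can also greatly overestimate the effect of a small bias.

In the theory of uncertainty relations, incompatibility is commonly described by a single number, the largest overlap $c$ between vectors of different bases \cite{MU}. How large can $I_m$ be for a separable state if only $c$ is known? A steering inequality gives $I_m\leq1+(m-1)c$ \cite{SC}, but for $c^2=1/d$ this is much weaker than (\ref{old}). For two bases with $c^2\geq1/2$, optimal uncertainty relations follow from the Landau--Pollak inequality \cite{LP,Bosyk,Zozor}. To our knowledge, the question has remained open for the small overlaps that occur in high dimensions.

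In this paper we answer it for any number of measurements. The natural guess, that $1/d$ in (\ref{old}) may be replaced by $c^2$, is correct up to $m=1+1/c$. Beyond this point the bound is $mc$. The result holds for general measurements in any dimension. The one exception is $m=3$ with $c^2>1/5$, where we prove a bound that is larger by less than $5.5\%$. We then use the same method to certify Schmidt numbers and to treat continuous variables.

\section{Preliminaries}\label{prelim}
Let $m\geq2$ and $0<c\leq1$, and write
\begin{align}
\gamma=(m-1)c^2\ .
\end{align}
In setting $k\in\{1,\ldots,m\}$, party $A$ performs a measurement with countably many operators $M_{k,i}\geq0$, where $\sum_iM_{k,i}\leq\mathbbm{1}$. Party $B$ likewise uses operators $N_{k,i}$. The local dimensions may be different or infinite. As in Ref.~\cite{Spengler}, the \emph{mutual predictabilities} of a state $\rho$ and their sum are
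\begin{align}
C_{k,k}=\sum_i\tr(\rho\,M_{k,i}\otimes N_{k,i})\ ,\quad I_m=\sum_{k=1}^mC_{k,k}\ .
\end{align}
Our only assumption is that, for all $k\neq l$ and all $i,j$,
\begin{align}\label{overlap}
\|M_{k,i}^{1/2}M_{l,j}^{1/2}\|\leq c\ ,\qquad\|N_{k,i}^{1/2}N_{l,j}^{1/2}\|\leq c
\end{align}
in operator norm. For orthonormal bases this means $|\braket{i_k}{j_l}|\leq c$, and MUBs have $c^2=1/d$. No relation between the measurements of $A$ and $B$ is needed, and the outcomes may be labeled in any way.

A state has Schmidt number at most $r$ if it lies in the closed convex hull of the pure states of Schmidt rank at most $r$ \cite{Terhal}. The separable states are those with $r=1$.

All our bounds come from one optimization problem for a single system. By a \emph{configuration} we mean finitely many projectors $E_{k,i}$ on a finite-dimensional space such that $E_{k,i}E_{k,j}=0$ for $i\neq j$ and $\|E_{k,i}E_{l,j}\|\leq c$ for $k\neq l$. For a configuration, let
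\begin{align}\label{Sr}
S_r=\max_X\sum_{k,i}\tr(E_{k,i}XE_{k,i}X)\ ,
\end{align}
where $X\geq0$ has rank at most $r$ and $\tr X^2=1$. \emph{Any upper bound on $S_r$ that holds for all configurations also bounds $I_m$ for all states of Schmidt number at most $r$.} This reduction is proved in Appendix~\ref{reduction}.

Fix a maximizer $X$ and put $S=S_r$ and $\tau=\tr X\leq\sqrt r$. Define
\begin{align}
X_k&=\sum_iE_{k,i}XE_{k,i}\ ,&P_k&=\tr X_k^2\ ,\nonumber\\
T&=\sum_kX_k\ ,&Y_k&=T-X_k\ .
\end{align}
Then $\tr X_k\leq\tau$ and $S=\sum_kP_k=\tr(TX)$. We need two properties of these operators.

The first is the stationarity condition
\begin{align}\label{stat}
T=SX+R\ ,\qquad R\geq0\ ,\qquad RX=0\ .
\end{align}
Indeed, the first variation of the sum in (\ref{Sr}) is $2\tr(T\,\delta X)$. Unitary rotations of $X$ therefore give $[T,X]=0$, so $T$ is block diagonal with respect to the support and the kernel of $X$. On the support, all small Hermitian variations that preserve $\tr X^2$ are allowed. Hence $T$ is a multiple of $X$ there, and the factor is $\tr(TX)=S$. The other block $R$ is positive semidefinite because $T$ is.

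The second is that every projector $E=E_{k,i}$ satisfies
\begin{align}\label{est}
EY_kE\leq\gamma\tau E\ ,\qquad EY_k^2E\leq\gamma(S-P_k)E\ .
\end{align}
To see this, let $l\neq k$. Each block $G=E_{l,j}XE_{l,j}$ of $X_l$ obeys $G\leq(\tr G)E_{l,j}$ and $G^2\leq(\tr G^2)E_{l,j}$. Moreover, $EE_{l,j}E\leq c^2E$. Summing over $j$ gives $EX_lE\leq c^2\tau E$ and $EX_l^2E\leq c^2P_lE$. The first inequality in (\ref{est}) follows by summing over $l$. The second follows from
\begin{align*}
\|Y_kE\|\leq c\sum_{l\neq k}\sqrt{P_l}\leq\sqrt{\gamma(S-P_k)}\ .
\end{align*}

\section{Entanglement detection: Arbitrary local measurements}\label{main}
Let us first see what a product state can achieve. Take a unit vector $\ket\psi$ and subspaces $\mathcal K_1,\ldots,\mathcal K_m$ of dimensions $n_k-1$ that are orthogonal to $\ket\psi$ and to each other. In each space $\mathbb C\ket\psi\oplus\mathcal K_k$, choose a Fourier basis whose vectors all have overlap $1/\sqrt{n_k}$ with $\ket\psi$. Vectors belonging to settings $k\neq l$ then have overlap $1/\sqrt{n_kn_l}$. If both parties project onto these vectors, the state $\ket\psi\otimes\ket\psi$ gives $I_m=\sum_k1/n_k$.

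For an integer $n\geq2$, two choices of $(n_1,\ldots,n_m)$ stand out:
\begin{align}
(1,n,\ldots,n):&\ \ c^2=\tfrac1n\ ,\ \ I_m=1+(m-1)c^2\ ,\label{ex1}\\
(n,n,\ldots,n):&\ \ c=\tfrac1n\ ,\ \ I_m=mc\ .\label{ex2}
\end{align}
In the first, one outcome is certain and the others are as random as the overlap forces them to be. In the second, the uncertainty is shared equally, as in an example of Ballester and Wehner for MUBs \cite{BW}. In every sufficiently large dimension, the vectors can be completed to orthonormal bases without increasing $c$ (Appendix~\ref{completion}).

Our main result is that no separable state does better than these two strategies. \emph{Let $m\neq3$, or let $m=3$ and $c^2\leq1/5$. For all measurements obeying (\ref{overlap}) and all separable states,}
\begin{align}\label{new}
I_m\leq\max\{1+(m-1)c^2,\ mc\}\ .
\end{align}
\emph{For $m=3$ and $c^2>1/5$, all separable states satisfy}
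\begin{align}\label{three}
I_3\leq\sqrt{10}\,c\ .
\end{align}
Since $1+\gamma-mc=(1-c)[1-(m-1)c]$, the first branch of (\ref{new}) applies for $m\leq1+1/c$ and the second for $m\geq1+1/c$.

\begin{proof}
It suffices to bound $S_1$ for every configuration. We write the claimed bound as $a+b$. With $\varphi=(1+\sqrt5)/2$, set
\begin{align*}
(a,b)=\begin{cases}
(1,\ \gamma)&\text{for (\ref{new}), }(m-1)c\leq1\ ,\\
((m-1)c,\ c)&\text{for (\ref{new}), }(m-1)c>1\ ,\\
(\varphi\sqrt\gamma,\ \sqrt\gamma/\varphi)&\text{for (\ref{three})}\ .
\end{cases}
\end{align*}
In all three cases
\begin{align}\label{ab}
ab=\gamma\ ,\qquad a\geq1\ ,\qquad a\geq(m-1)b\ .
\end{align}
For the last case this uses $\gamma>2/5$ and $\varphi^2>5/2$.

\emph{Step 1: Reduction to equality.} Suppose that some configuration has $S_1>a+b$. For $0\leq t\leq1$, replace $E_{k,i}$ by $E_{k,i}\otimes\ket{\phi_k}\bra{\phi_k}$, where
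\begin{align*}
\ket{\phi_k}=\sqrt t\,\ket0+\sqrt{1-t}\,\ket k\in\mathbb C^{m+1}\ .
\end{align*}
The new configuration has overlap at most $tc$, and its value $S_1$ is continuous in $t$. At $t=1$ this value exceeds $a+b$. At $t=0$ all projectors are mutually orthogonal, so it is at most $1<a+b$. Hence there is a configuration with
\begin{align}
S=S_1=a+b
\end{align}
whose overlap is \emph{strictly} less than $c$. We show that this is impossible.

\emph{Step 2: The most likely outcome.} Let $X=\ket\psi\bra\psi$ be a maximizer for this configuration. Then $\tau=1$, and (\ref{stat}) gives $T\ket\psi=S\ket\psi$. Let $p_k=\max_i\bra\psi E_{k,i}\ket\psi$. As $P_k$ is the sum of the squared outcome probabilities in setting $k$, we have $p_k^2\leq P_k\leq p_k\leq1$.

Consider any setting with $P_k\geq b$, so that also $p_k\geq b$. For its most likely outcome $i$, define the unit vector $\ket{v_k}=E_{k,i}\ket\psi/\sqrt{p_k}$. It satisfies $X_k\ket{v_k}=p_k\ket{v_k}$ and $\braket\psi{v_k}=\sqrt{p_k}$. We estimate the norm of
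\begin{align*}
\ket w=(T-b)\ket{v_k}=Y_k\ket{v_k}+(p_k-b)\ket{v_k}
\end{align*}
from both sides. On the one hand,
\begin{align*}
\braket ww\geq|\braket\psi w|^2=(S-b)^2p_k=a^2p_k\ .
\end{align*}
On the other hand, (\ref{est}) and (\ref{ab}) give
\begin{align*}
\braket ww&<\gamma(S-P_k)+2\gamma(p_k-b)+(p_k-b)^2\\
&\leq a\left[b(a+b-P_k)+2b(p_k-b)+(p_k-b)^2\right]\\
&=a\left[b(a-P_k)+p_k^2\right]\ .
\end{align*}
The first inequality is strict because the overlap is less than $c$ and $S-P_k>0$. Comparing the two estimates, we obtain
\begin{align}\label{key}
p_k(a-p_k)<b(a-P_k)\ .
\end{align}
The right-hand side is at most $b(a-b)$. Thus $(p_k-b)(a-b-p_k)<0$, which forces
\begin{align}\label{lower}
p_k>a-b\ .
\end{align}
Since $P_k\geq p_k^2/a$, the right-hand side of (\ref{key}) is also at most $b(a-p_k)(a+p_k)/a$. This excludes $p_k=a$, and division by $a-p_k>0$ yields
\begin{align}\label{upper}
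p_k(a-b)<ab\ .
\end{align}

\emph{Step 3: Three or more settings.} Choose the setting with the largest $P_k$. By (\ref{ab}) it has $P_k\geq(a+b)/m\geq b$. Inequalities (\ref{lower}) and (\ref{upper}) then imply
\begin{align*}
(a-b)^2<ab\ .
\end{align*}
For $m\geq4$ this is false, because $a\geq3b$. It is also false in the case (\ref{three}), where $(a-b)^2=ab$.

For $m=3$ and $c^2\leq1/5$ we have $a=1$ and $b=\gamma\leq2/5$. Now (\ref{lower}) and (\ref{upper}) give $3/5<p_k<2/3$, so the left-hand side of (\ref{key}) exceeds $2/9$. Its right-hand side is at most $\gamma(2-\gamma)/3\leq16/75<2/9$, a contradiction.

\emph{Step 4: Two settings.} Here $a=1$ and $b=\gamma=c^2$. Both settings have $P_k\geq S-1=\gamma$, so Step 2 applies to both. Adding the two inequalities (\ref{key}) gives
\begin{align}\label{u}
u:=\sum_{k=1}^2p_k(1-p_k)<\gamma(1-\gamma)\leq\frac14\ .
\end{align}
From $p_k\geq\gamma$ and $p_k>1-\gamma$ we get $p_k>1/2$. Write $p_k=\cos^2\theta_k$ with $0\leq\theta_k<\pi/4$. Then
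\begin{align*}
4u=1-\cos(2\theta_1+2\theta_2)\cos(2\theta_1-2\theta_2)\ ,
\end{align*}
and the second cosine lies in $(0,1]$. For the first we use the argument of Landau and Pollak \cite{LP}. Splitting $\ket{v_1}$ and $\ket{v_2}$ into parts parallel and orthogonal to $\ket\psi$ shows that
\begin{align*}
0<\cos(\theta_1+\theta_2)\leq|\braket{v_1}{v_2}|<c\ .
\end{align*}
Hence $\cos(2\theta_1+2\theta_2)<2\gamma-1$. If $\gamma\leq1/2$, it follows that $u>1/4$, contradicting (\ref{u}). If $\gamma>1/2$, it follows that $u>(1-\gamma)/2$. Since $P_k\leq p_k^2+(1-p_k)^2$, we then have $S\leq2-2u<1+\gamma$, contradicting $S=a+b$.
\end{proof}

By (\ref{ex1}) and (\ref{ex2}), the first branch of (\ref{new}) is attained whenever $1/c^2$ is an integer, and the second whenever $1/c$ is an integer. For other overlaps the bound is optimal up to the rounding of these numbers. Example (\ref{ex2}) also shows that the second branch cannot be omitted: for $c=1/n$, the inequality $I_m\leq1+(m-1)c^2$ fails for every $m>n+1$.

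To assess the detection strength, consider the isotropic states $\alpha\ket{\phi_d^+}\bra{\phi_d^+}+(1-\alpha)\mathbbm1/d^2$, where $\ket{\phi_d^+}=\sum_i\ket{ii}/\sqrt d$. Let $A$ use any $m$ bases and let $B$ use their complex conjugates. Then $I_m=m[\alpha+(1-\alpha)/d]$, so (\ref{new}) is violated whenever
\begin{align}
\alpha>\max\{1/m+c^2,\ c\}\ .
\end{align}
For fixed $m$, the threshold $1/m$ of MUBs \cite{Spengler} is thus approached by any bases with small overlap.

Three further points deserve attention. First, the criterion (\ref{old}) is much more stable than earlier bounds suggest. If no squared overlap between two bases exceeds $(1+\eta)/d$, then (\ref{new}) gives
\begin{align}\label{stable}
I_2\leq1+\frac{1+\eta}{d}\ .
\end{align}
For comparison, the separable bound of Ref.~\cite{LHF} reads
\begin{align}\label{spectral}
I_m\leq\mathcal T+(m-\mathcal T)/d\ ,
\end{align}
where $\mathcal T$ is an upper bound on the second largest eigenvalue of $W=\sum_{k,i}M_{k,i}\otimes M_{k,i}^*$. For $m=2$, Theorem 1 of that work uses $\mathcal T=\min\{\lambda,2\}$, with $\lambda\geq1$ given by
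\begin{align*}
\lambda(\lambda-1)=d-d(d+1)\min_{i,j}D_{ij}+\sum_{i,j}D_{ij}^2
\end{align*}
and $D_{ij}=|\braket{i_1}{j_2}|^2$. As $\sum_{i,j}D_{ij}^2\geq1$, that bound becomes trivial once a single $D_{ij}$ falls below $1/d$ by the fraction $2/(d+1)$.

Using the exact eigenvalue in (\ref{spectral}) does not close the gap. For even $d$ and $0\leq\eta\leq1$, take the tensor product of two qubit bases with squared overlaps $(1\pm\eta)/2$ and two MUBs of $\mathbb C^{d/2}$. The largest singular values of $D$ are $1$ and $\eta$, so the largest eigenvalues of $W$ are $2$ and $1+\eta$. Hence (\ref{spectral}) raises the bound (\ref{old}) by at least $\eta(d-1)/d$, whereas (\ref{stable}) raises it by $\eta/d$. For particular bases that are known in full, the spectral method can of course still be the better one.

Second, setting $\rho=\sigma\otimes\sigma$ and $N_{k,i}=M_{k,i}$ in (\ref{new}) gives an uncertainty relation for any state $\sigma$ of a single system:
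\begin{align}\label{IC}
\sum_{k,i}\left[\tr(\sigma M_{k,i})\right]^2\leq\max\{1+(m-1)c^2,\ mc\}\ .
\end{align}
This is the counterpart, for arbitrary measurements, of the relation for MUBs in Refs.~\cite{Larsen,Wu}. The special case of two bases with $c^2\geq1/2$ is covered by the results of Ref.~\cite{Zozor}.

Last, let $H_2^{(k)}=-\log\sum_i[\tr(\sigma M_{k,i})]^2$ be the collision entropy in setting $k$. For $m\geq\max\{4,1+1/c\}$, Eq.~(\ref{IC}) and the concavity of the logarithm give
\begin{align}
\frac1m\sum_kH_2^{(k)}\geq\log\frac1c\ .
\end{align}
The Maassen--Uffink relation \cite{MU}, applied to all pairs of bases, gives this bound only for the larger Shannon entropy. Example (\ref{ex2}) attains it for both entropies.

\section{Detection of high-dimensional entanglement}\label{schmidt}
A large violation of (\ref{new}) should require many entangled levels. This can also be quantified in terms of $c$ alone. \emph{For any $m\geq2$ and any measurements obeying (\ref{overlap}), a state with $I_m>1$ has Schmidt number}
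\begin{align}\label{SN}
r\geq\frac{I_m^2\,(I_m-1)}{(m-1)\,c^2\,[(m+1)I_m-m]}\ .
\end{align}

\begin{proof}
Consider a configuration with $S=S_r>1$. By (\ref{stat}) we have $SX\leq T$. Multiplying on both sides by $E=E_{k,i}$ and using (\ref{est}) gives $(S-1)EXE\leq\gamma\tau E$. Hence $\|X_k\|\leq\gamma\tau/(S-1)$.

We now estimate $\tr T^3$. Since $X_k$ is block diagonal with respect to the projectors $E_{k,i}$, the inequalities (\ref{est}) yield
\begin{align*}
\tr T^3&=\sum_k\tr\left[X_k(X_k+Y_k)^2\right]\\
&=\sum_k\left[\tr X_k^3+2\tr(X_k^2Y_k)+\tr(X_kY_k^2)\right]\\
&\leq\gamma\tau\sum_k\left[\frac{P_k}{S-1}+2P_k+(S-P_k)\right]\\
&=\gamma\tau S\left[m+1+\frac1{S-1}\right]\ .
\end{align*}
On the other hand, (\ref{stat}) gives $\tr T^3\geq S^3\tr X^3$, and the Cauchy--Schwarz inequality gives $\tr X^3\geq1/\tau$. Therefore
\begin{align}
g(S):=\frac{S^2}{m+1+1/(S-1)}\leq\gamma\tau^2\leq\gamma r\ .
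\end{align}
The function $g$ increases from $0$ to $\infty$ on $(1,\infty)$. Thus $S_r\leq g^{-1}(\gamma r)$ for all configurations. By the reduction of Sec.~\ref{prelim} we obtain $g(I_m)\leq\gamma r$, which is (\ref{SN}).
\end{proof}

How much could a better bound gain? Take the tensor product of example (\ref{ex1}) or (\ref{ex2}), in the range where it attains the maximum in (\ref{new}), with the state $\ket{\phi_r^+}$. On the new factor let $A$ measure $m$ MUBs of $\mathbb C^r$, and let $B$ measure their conjugates. Such bases exist for every prime power $r\geq m-1$ \cite{WF}. The value $I_m$ is unchanged, and the overlap is divided by $\sqrt r$. The resulting state therefore has Schmidt rank exactly
\begin{align}\label{rstar}
r_*=\frac1{c^2}\min\left\{\frac{I_m-1}{m-1},\ \frac{I_m^2}{m^2}\right\}\ .
\end{align}
At these parameter values, no criterion based on $I_m$, $m$ and $c$ can certify more than $r_*$.

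The right-hand side of (\ref{SN}) always exceeds $r_*/2$. To check this, put $x=I_m-1$. For $x\leq1/(m-1)$, its ratio to $r_*$ is
\begin{align*}
\frac{(1+x)^2}{1+(m+1)x}\geq\frac{1+x}2\ .
\end{align*}
For $x\geq1/(m-1)$, the ratio is
\begin{align*}
\frac{m^2}{(m-1)(m+1+1/x)}\geq\frac m{2(m-1)}\ ,
\end{align*}
and it tends to $1$ as $mx\to\infty$. For two measurements, the identity $9(1+x)^2-8(1+3x)=(1-3x)^2$ gives the simple form
\begin{align}\label{SN2}
r\geq\frac89\,\frac{I_2-1}{c^2}\ .
\end{align}
Thus the bound $r\geq d(I_2-1)$ for two MUBs \cite{MHT} extends to arbitrary measurements at the cost of at most a factor $8/9$.

Knowledge of the dimension can be used as well. Appendix~\ref{finite} gives a bound in terms of $c$ and $d$. For $c^2=1/d$ it reduces to (\ref{old}) and to the Schmidt number bound of Ref.~\cite{MHT} for every $m$. This includes $m>1+\sqrt d$, where (\ref{old}) is stronger than the dimension-independent bound (\ref{new}).

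\section{Entanglement detection: Binned position and momentum}
Since (\ref{new}) and (\ref{SN}) do not involve the dimension, they apply to continuous variables without truncating the Hilbert space. Let $[\hat x,\hat p]=\mathrm i$. Suppose that both parties sort positions into measurable bins of size at most $\Delta_x$, and momenta into bins of size at most $\Delta_p$. The projectors $E$ and $F$ onto a position bin and a momentum bin satisfy $\|EF\|^2\leq\tr(EFE)\leq\Delta_x\Delta_p/2\pi$ \cite{DS}. Hence all separable states obey
\begin{align}\label{CV}
C_{x,x}+C_{p,p}\leq1+\frac{\Delta_x\Delta_p}{2\pi}\ .
\end{align}
Variance and entropy criteria that account for binning were given in Ref.~\cite{Tasca}. The test (\ref{CV}) needs only two coincidence probabilities.

Some restriction on the bins is necessary. Reference~\cite{Spengler} applies the qubit bound $3/2$ to measurements of the signs of position and momentum. These measurements are not unbiased, and that bound does not hold for them. The product of two coherent states centered at $(x,p)=(z,z)$ and $(z,-z)$ gives $C_{x,x}+C_{p,p}\to2$ as $z\to\infty$.

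As an example, take the two-mode squeezed state with squeezing parameter $s$. Here $x_1-x_2$ and $p_1+p_2$ are centered Gaussian variables with standard deviation $e^{-s}$. Let the parties sort $x_1$, $x_2$, $p_1$ and $-p_2$ into intervals of length $\Delta$ with a shared, uniformly random offset. Our upper bounds on $I_2$ hold for each offset, and therefore for the average. Two points at distance $y$ fall into different bins with probability at most $y/\Delta$, so
\begin{align}
I_2\geq2-2\sqrt{2/\pi}\;e^{-s}/\Delta\ .
\end{align}
The choice $\Delta=3\sqrt{2/\pi}\,e^{-s}$ gives $I_2\geq4/3$ with $c^2=9e^{-2s}/\pi^2$. Thus (\ref{CV}) is violated for $e^{2s}>27/\pi^2$. By (\ref{SN2}), any state that produces such data has Schmidt number at least $(8\pi^2/243)\,e^{2s}$.

\section{Summary and Outlook}
We have shown that mutual predictabilities detect entanglement under the sole assumption that the local measurements have bounded overlap. The separable bound (\ref{new}) has two branches, and both are attained by product states. The criterion (\ref{old}) for up to $1+\sqrt d$ MUBs is thereby explained by the size of the overlaps alone, with the possible exception of $(m,d)=(3,4)$. The same data bound the Schmidt number from below, also for continuous variables.

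Two questions remain open. For $m=3$ and $c^2>1/5$ we have proved only (\ref{three}). At $c=1/2$, for instance, the optimal bound lies between $3/2$ and $\sqrt{10}/2$. We also do not know whether (\ref{SN}) can be improved to $r\geq r_*$. This would amount to replacing $c$ by $\sqrt r\,c$ in (\ref{new}).

\appendix
\section{Reduction to configurations}\label{reduction}
Assume that $S_r\leq\beta$ for all configurations with parameters $m$ and $c$. We show that $I_m\leq\beta$ for all states of Schmidt number at most $r$.

We first make the measurements projective. Let $\mathcal H$ be the Hilbert space of $A$. By Naimark's theorem, for each $k$ there are mutually orthogonal projectors $E_{k,i}$ on a space $\mathcal H\oplus\mathcal K_k$ whose compressions to $\mathcal H$ are the $M_{k,i}$. Extend them by zero to $\mathcal H\oplus\mathcal K_1\oplus\cdots\oplus\mathcal K_m$, and let $J$ project onto $\mathcal H$. For $k\neq l$ we have $E_{k,i}E_{l,j}=E_{k,i}JE_{l,j}$. By the polar decomposition, $E_{k,i}J$ is a partial isometry times $M_{k,i}^{1/2}$. Hence $\|E_{k,i}E_{l,j}\|\leq c$. The same construction gives projectors $F_{k,i}$ for $B$. It leaves $I_m$ unchanged.

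As $I_m$ is linear and continuous in $\rho$, it suffices to consider a pure state with Schmidt decomposition $\ket\Psi=\sum_{\mu=1}^r\lambda_\mu\ket{e_\mu}\otimes\ket{f_\mu}$. Put $X=\sum_\mu\lambda_\mu\ket{e_\mu}\bra{e_\mu}$ and $X'=\sum_\mu\lambda_\mu\ket{f_\mu}\bra{f_\mu}$. As in Ref.~\cite{Spengler}, we separate the parties by the inequality of arithmetic and geometric means. For $E=E_{k,i}$ and $F=F_{k,i}$ it gives
\begin{align}
\bra\Psi E\otimes F\ket\Psi&=\sum_{\mu,\nu}\lambda_\mu\lambda_\nu\bra{e_\mu}E\ket{e_\nu}\bra{f_\mu}F\ket{f_\nu}\nonumber\\
&\leq\tfrac12\tr(EXEX)+\tfrac12\tr(FX'FX')\ .\label{AMGM}
\end{align}

It remains to show that $\sum_{k,i}\tr(E_{k,i}XE_{k,i}X)\leq\beta$; the argument for $B$ is identical. It is enough to treat finitely many outcomes. Replace each $E_{k,i}$ by the projector onto the image under $E_{k,i}$ of the support of $X$. This preserves $E_{k,i}X$ and does not increase any overlap. The new projectors have rank at most $r$, so together with $X$ they act on a finite-dimensional space. They form a configuration, and $X$ is admissible in (\ref{Sr}). \hfill$\square$

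\section{Completion to orthonormal bases}\label{completion}
Embed the vectors of example (\ref{ex1}) or (\ref{ex2}) in $\mathbb C^d$. For each $k$, independently choose a Haar-random basis of the orthogonal complement of $\mathbb C\ket\psi\oplus\mathcal K_k$. Every added vector is uniformly distributed on the unit sphere of a subspace of dimension at least $d-n$, and it is independent of the other bases. Its overlap with a given vector of another basis therefore exceeds $c$ with probability at most $(1-c^2)^{d-n-1}$.

There are fewer than $m^2d^2$ such pairs. For all sufficiently large $d$ we have $m^2d^2(1-c^2)^{d-n-1}<1$, so some completion has overlap at most $c$. The added vectors are orthogonal to $\ket\psi$ and do not change $I_m$. \hfill$\square$

\section{Bases in a known dimension}\label{finite}
\emph{Let both parties measure $m$ orthonormal bases of $\mathbb C^d$ obeying (\ref{overlap}), and let $r<d$. For states of Schmidt number at most $r$, the value $I_m$ is at most the larger root $S$ of}
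\begin{align}
&\left(S-\frac{mr}d\right)\left(S-1-\frac{(m-1)r}d\right)\nonumber\\
&\qquad=m(m-1)\,r\left(1-\frac rd\right)\left(c^2-\frac1d\right)\ .\label{dim}
\end{align}
For $c^2=1/d$ this root is $1+(m-1)r/d$.

By (\ref{AMGM}), it suffices to bound $S=S_r$ for the configuration formed by the bases of either party. Here $S\geq1$ and $\tr T=m\tau$, so $\tr R=(m-S)\tau$ in (\ref{stat}).

The rank of $R$ is at most $d-r$. This is clear if $X$ has rank $r$. If $X$ has smaller rank, then $R=0$. Otherwise, adding to $X$ a small positive rank-one operator supported in the range of $R$ would increase the sum in (\ref{Sr}) to first order, while changing $\tr X^2$ only to second order.

Using this rank bound together with (\ref{stat}) and (\ref{est}), we find
\begin{align*}
S^2+\frac{(m-S)^2\tau^2}{d-r}\leq\tr T^2&=S+\sum_k\tr(X_kY_k)\\
&\leq S+m\gamma\tau^2\ .
\end{align*}
Since $S(S-1)\geq0$ and $\tau^2\leq r$, it follows that
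\begin{align*}
S(S-1)\leq r\left[m\gamma-\frac{(m-S)^2}{d-r}\right]\ .
\end{align*}
After multiplication by $1-r/d$ and rearrangement, this states that the left-hand side of (\ref{dim}) is at most its right-hand side. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Guhne}
O. G\"uhne and G. T\'oth, Phys. Rep. \textbf{474}, 1 (2009).

\bibitem{Friis}
N. Friis, G. Vitagliano, M. Malik, and M. Huber, Nat. Rev. Phys. \textbf{1}, 72 (2019).

\bibitem{Spengler}
C. Spengler, M. Huber, S. Brierley, T. Adaktylos, and B. C. Hiesmayr, Phys. Rev. A \textbf{86}, 022311 (2012); arXiv:1202.5058.

\bibitem{Larsen}
U. Larsen, J. Phys. A: Math. Gen. \textbf{23}, 1041 (1990).

\bibitem{Wu}
S. Wu, S. Yu, and K. M\o lmer, Phys. Rev. A \textbf{79}, 022104 (2009).

\bibitem{Chen}
B. Chen, T. Ma, and S.-M. Fei, Phys. Rev. A \textbf{89}, 064302 (2014).

\bibitem{Bae}
J. Bae, A. Bera, D. Chru\'sci\'nski, B. C. Hiesmayr, and D. McNulty, J. Phys. A: Math. Theor. \textbf{55}, 505303 (2022); arXiv:2108.01109.

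\bibitem{Bavaresco}
J. Bavaresco \emph{et al.}, Nat. Phys. \textbf{14}, 1032 (2018).

\bibitem{MHT}
S. Morelli, M. Huber, and A. Tavakoli, Phys. Rev. Lett. \textbf{131}, 170201 (2023); arXiv:2304.04274.

\bibitem{MYHT}
S. Morelli, H. Yamasaki, M. Huber, and A. Tavakoli, Phys. Rev. Lett. \textbf{128}, 250501 (2022).

\bibitem{Moreno}
J. Moreno \emph{et al.}, \emph{Imperceptible measurement deviations can fake high-dimensional entanglement}, arXiv:2606.20396.

\bibitem{LHF}
N. K. H. Li, M. Huber, and N. Friis, \emph{High-dimensional entanglement witnessed by correlations in arbitrary bases}, arXiv:2406.04395.

\bibitem{Practical}
\emph{Practical estimation of high-dimensionality in entanglement experiments}, arXiv:2612.22907.

\bibitem{MU}
H. Maassen and J. B. M. Uffink, Phys. Rev. Lett. \textbf{60}, 1103 (1988).

\bibitem{SC}
P. Skrzypczyk and D. Cavalcanti, Phys. Rev. A \textbf{92}, 022354 (2015).

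\bibitem{LP}
H. J. Landau and H. O. Pollak, Bell Syst. Tech. J. \textbf{40}, 65 (1961).

\bibitem{Bosyk}
G. M. Bosyk, M. Portesi, and A. Plastino, Phys. Rev. A \textbf{85}, 012108 (2012); arXiv:1112.5903.

\bibitem{Zozor}
S. Zozor, G. M. Bosyk, and M. Portesi, J. Phys. A: Math. Theor. \textbf{47}, 495302 (2014); arXiv:1311.5602.

\bibitem{Terhal}
B. M. Terhal and P. Horodecki, Phys. Rev. A \textbf{61}, 040301(R) (2000).

\bibitem{BW}
M. A. Ballester and S. Wehner, Phys. Rev. A \textbf{75}, 022319 (2007).

\bibitem{WF}
W. K. Wootters and B. D. Fields, Ann. Phys. \textbf{191}, 363 (1989).

\bibitem{DS}
D. L. Donoho and P. B. Stark, SIAM J. Appl. Math. \textbf{49}, 906 (1989).

\bibitem{Tasca}
D. S. Tasca, \L. Rudnicki, R. M. Gomes, F. Toscano, and S. P. Walborn, Phys. Rev. Lett. \textbf{110}, 210502 (2013); arXiv:1210.5945.

\end{thebibliography}
\end{document}
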